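# Rigorous construction of the Aizenman-Wehr metastate

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature, the Aizenman-Wehr metastate of a three-dimensional spin glass has been known to exist only along subsequences of sizes. We remove the subsequences for Gaussian couplings, in every dimension. In the Edwards-Anderson model, the metastate-averaged state converges at all temperatures, and the whole metastate converges at $T=0$. At $T>0$ the whole metastate converges once arbitrarily weak multi-spin couplings are included. With such couplings we also prove $\zeta\le\zeta_{q=0}$, the half of Read's conjecture that is needed to infer dispersion. Published estimates then indicate $\zeta\le 2.62(2)$ in $d=3$. Finally, we prove that the ground-state metastate of the long-range chain is dispersed.

*Introduction.* Thermodynamic states live on an infinite lattice, while samples are finite. In a spin glass, the state seen in a fixed window may keep changing as the sample grows [1]. Metastates [2,3] describe this situation by a probability distribution over states.

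The standard example is the Edwards-Anderson (EA) model [4], with Ising spins on a periodic cube of side $L$ and

$$H=-\sum_{\langle i,j\rangle}J_{ij}s_is_j .$$

Aizenman and Wehr (AW) fix the couplings in an inner cube $\Lambda_R$, leave the others random, and observe the Gibbs state in a window $\Lambda_W$. They send first $L$ and then $R$ to infinity. Compactness supplies a limit along some subsequence of sizes, and the most recent literature still works with such subsequences [5,6]. The uniqueness results we know of concern cases where the metastate is trivial, such as ground states on the half-plane [7] or on chains with rapidly decaying couplings [8].

In the droplet picture [9] the metastate is concentrated on one state. In the chaotic pairs [3] and replica symmetry breaking (RSB) [10] pictures it is *dispersed*. Read [10] proposed to tell these cases apart through correlations in the metastate-averaged state (MAS), which should decay as $|x|^{-(d-\zeta)}$. In an ordered phase, $\zeta<d$ signals dispersion. He also conjectured that $\zeta=\zeta_{q=0}$, where $\zeta_{q=0}$ governs correlations at zero overlap.

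Billoire et al. [11] carried out the AW construction numerically in $d=3$ and found $\zeta=2.3(3)$. They noted that the existence of the limit was unproved. The more precise estimate $\zeta_{q=0}=2.62(2)$ [11,12] was tied to the metastate only by Read's conjecture.

Later work developed a structure theory for metastates [5,13]. Very recently, RSB was established locally for the EA model as $d\to\infty$ [6], and globally for long-range chains [14]. Reference [6] exploits the fact that Gaussian disorder, conditioned on spin configurations, is strongly log-concave. We take this fact from there, where its earlier history is also given.

Here we combine log-concavity with a transport inequality, and show that the AW construction converges (Theorem 1). We then bound the MAS correlations from above, which data at finite $R$ cannot do (Theorem 2). As an application we obtain a dispersed ground-state metastate in a standard long-range model (Theorem 3). Dispersion in the three-dimensional EA model itself remains an inference from numerical data.

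*Models and metastate averages.* We consider Hamiltonians

$$H=-\sum_A \sqrt{K_A}\,g_A\,s_A,\qquad s_A=\prod_{i\in A}s_i. \tag{1}$$

Here $A$ runs over nonempty finite subsets of $\mathbb Z^d$ of even size, and the $g_A$ are independent standard Gaussians. The variances $K_A\geq 0$ are translation invariant and positive on nearest-neighbor bonds. The variance per spin, $v=\sum_{A\ni0}K_A/|A|$, is finite.

The Gaussian EA model has $K_A=1$ on bonds and $K_A=0$ otherwise. We call $K$ *complete* if every $K_A$ is positive. The additional variances may be arbitrarily small and may decay arbitrarily fast. Multi-spin models of this kind are also the setting of Refs. [5,13].

On the torus with $N=L^d$ sites we allow any translation-invariant variances $K^L$ such that

$$K^L_A\to K_A\ \text{ for each fixed }A,\qquad \frac1N\sum_AK^L_A\to v. \tag{2}$$

The usual periodic system, which keeps the terms of diameter below $L/2$, satisfies (2). Let $\Gamma_L$ be the Gibbs state at temperature $T=1/\beta$, with average $\langle\cdots\rangle$. At $T=0$ it is uniform on the ground-state pair, which is almost surely unique.

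The inner disorder is $\mathcal I=(g_A)_{A\subset\Lambda_R}$. We write $\mathbb E_{\mathcal O}$ for the average over the other couplings, and $\mathbb E$ for the full disorder average. The metastate and the MAS are

$$\kappa=\lim_{R\to\infty}\lim_{L\to\infty}\mathbb E_{\mathcal O}\,\delta_{\Gamma_L},\qquad
\rho=\lim_{R\to\infty}\rho_R,\quad \rho_R=\lim_{L\to\infty}\mathbb E_{\mathcal O}\,\Gamma_L, \tag{3}$$

with weak convergence in every fixed window. Both are functions of the couplings. Read's exponent is defined through

$$C_\rho(x)=\mathbb E\langle s_0s_x\rangle_\rho^2,\qquad
\chi_\rho(W)=\frac1{W^{d}}\sum_{i,j\in\Lambda_W}C_\rho(i-j),\qquad
\zeta=\limsup_{W\to\infty}\frac{\log\chi_\rho(W)}{\log W}.$$

For two replicas drawn from $\Gamma_L$, put $\tau_i=s^1_is^2_i$. Let $q$ and $q_W$ be the averages of $\tau_i$ over the torus and over $\Lambda_W$. A *sector* $\mathcal A$ is a sequence of translation-invariant sets $\mathcal A_L$ of pairs $(s^1,s^2)$ with $\liminf_L\mathbb E\langle 1_{\mathcal A_L}\rangle>0$. We set

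$$C_4(x)=\lim_{L}\mathbb E\langle\tau_0\tau_x\rangle,\qquad
C_4(x|\mathcal A)=\liminf_{L}\frac{\mathbb E\langle\tau_0\tau_x1_{\mathcal A_L}\rangle}{\mathbb E\langle 1_{\mathcal A_L}\rangle}.$$

*The rigorous construction of the metastate.* All limits below are taken along the full sequence of sizes.

**Theorem 1.** Let $d\ge1$ and $T\ge0$.

(a) The limits defining $\rho$ exist almost surely. They do not depend on the choice of $K^L$ in (2).

(b) The same holds for $\kappa$ if $T=0$, or if $K$ is complete.

(c) If $T>0$ and $K_A>0$, the law of $\langle s_A\rangle$ at fixed $\mathcal I$ converges. In particular, $C_4(x)$ exists when $K_{\{0,x\}}>0$.

(d) For the Gaussian EA model with $T>0$, $B\subset\Lambda_R$ and $L\ge2R\ge4$,

$$\mathbb E\big(\mathbb E_{\mathcal O}\langle s_B\rangle-\langle s_B\rangle_{\rho_R}\big)^2\le 2^{d+3}d\,\beta^2R^d/\sqrt L .$$

We need three published facts. Let $\nu$ be a probability measure on $\mathbb R^n$ with a log-concave density relative to the standard Gaussian. Then

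$$\mathcal W(\mu,\nu)^2\le 2D(\mu\|\nu),\qquad \mathrm{Var}_\nu f\le\int|\nabla f|^2d\nu . \tag{4}$$

Here $\mathcal W^2$ is the least mean squared Euclidean distance over couplings of $\mu$ and $\nu$, and $D$ is the relative entropy. These are the Talagrand [15] and Brascamp-Lieb [16] inequalities. The third fact is that if log-concave densities converge weakly to a density, then the limit is log-concave and the convergence holds almost everywhere [17].

*Proof. Step 1: fixing the gauge.* Write $(g\circ s)_A=g_As_A$. Draw $g$, draw $s$ from the Gibbs state $\Gamma_g$, and put $\tilde g=g\circ s$. The partition function and the Gaussian measure $\gamma$ are gauge invariant, and $\Gamma_g(s)=\Gamma_{\tilde g}(\mathbf 1)$. Therefore $s$ is uniform and independent of $\tilde g$, whose law is

$$\nu(d\tilde g)=2^N\,\Gamma_{\tilde g}(\mathbf 1)\,\gamma(d\tilde g).$$

For $T>0$, the function $-\log\Gamma_g(\mathbf 1)$ is $\log Z$ minus a linear function of $g$, so it is convex. At $T=0$, $\Gamma_g(\mathbf 1)$ is proportional to the indicator of a convex cone. In both cases the relative density is log-concave.

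*Step 2: changing the variances.* Let $T>0$. Consider two families of variances $K,K'$ on the same finite set of sites, with gauged laws $\nu,\nu'$. The map $(g,s)\mapsto(\tilde g,s)$ is a bijection, so $D(\nu'\|\nu)=\mathbb E\,D(\Gamma'_g\|\Gamma_g)$. Adding the reverse relative entropy, which is nonnegative, gives

$$D(\nu'\|\nu)\le\beta\sum_A\Big(\sqrt{K_A}-\sqrt{K'_A}\Big)\,\mathbb E\big[g_A\big(\langle s_A\rangle-\langle s_A\rangle'\big)\big].$$

Gaussian integration by parts gives $\mathbb E\,g_A\langle s_A\rangle=\beta\sqrt{K_A}\,(1-\mathbb E\langle s_A\rangle^2)$, which lies in $[0,\beta\sqrt{K_A}]$. Hence the set $A$ contributes at most $\beta^2|K_A-K'_A|$. By (4),

$$\mathcal W(\nu,\nu')^2\le2\beta^2\sum_A|K_A-K'_A|. \tag{5}$$

*Step 3: cutting the torus.* Let $2R\le\ell\le L$, and pack $\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$ into the torus. Let $K'$ equal $K$ inside each cube, with free boundary conditions, and vanish otherwise. By (2),

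$$\frac1N\sum_A|K^L_A-K'_A|\ \xrightarrow[L\to\infty]{}\ v-v_\ell,\qquad v_\ell=\ell^{-d}\sum_{A\subset\Lambda_\ell}K_A .$$

Moreover $v_\ell\to v$ as $\ell\to\infty$, by dominated convergence.

Let $\nu_L^R$ be the law of $(\tilde g_A)_{A\subset\Lambda_R}$ on the torus. Let $\bar\nu^R_\ell$ be the corresponding law for a copy of $\Lambda_R$ placed uniformly at random inside a free cube of side $\ell$. It does not depend on $L$.

Take an optimal coupling in (5) for $K^L$ and $K'$. Restrict it to a translate of $\Lambda_R$, chosen uniformly among those contained in a cube. Since the torus is translation invariant, this couples $\nu^R_L$ with $\bar\nu^R_\ell$. There are at least $4^{-d}N$ such translates, and each $A$ lies in at most $R^d$ of them. Thus

$$\mathcal W(\nu^R_L,\bar\nu^R_\ell)^2\le2\beta^2(4R)^d\,\frac1N\sum_A|K^L_A-K'_A|. \tag{6}$$

Letting $L\to\infty$ and then $\ell\to\infty$ shows that $\nu^R_L$ is a Cauchy sequence. Its limit $\nu^R=\lim_\ell\bar\nu^R_\ell$ depends only on $K$ and $T$.

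*Step 4: zero temperature.* Compare temperatures $0$ and $T$ on the same torus. If $\pm s^*$ are the ground states, then

$$D(\nu_{0}\|\nu_T)=-\mathbb E\log\big[2\Gamma_T(s^*)\big].$$

The pair $\pm s^*$ is the most probable pair under $\Gamma_T$. So the right side is at most the mean entropy of the random pair $\pm s$. This pair is determined by the variables $s_e$ on a spanning tree of nearest-neighbor bonds, and entropy is subadditive.

For each bond, $\langle s_e\rangle=\tanh y$, where $y$ is $\beta\sqrt{K^L_e}\,g_e$ plus a term independent of $g_e$. The entropy of $s_e$ is $\log(2\cosh y)-y\tanh y$, whose integral over $y$ is $\pi^2/6$. For large $L$ we have $K_e^L\ge k$ for some $k>0$, so the density of $y$ is at most $T/\sqrt{2\pi k}$. Each bond therefore contributes at most $T/\sqrt k$. Using (4) and averaging over all translates of $\Lambda_R$,

$$\mathcal W(\nu^R_{L,0},\nu^R_{L,T})^2\le2R^d\,T/\sqrt k . \tag{7}$$

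This bound is uniform in $L$. Hence $\nu^R_{L,0}$ converges too, and its limit is $\lim_{T\to0}\nu^R_T$.

*Step 5: returning to fixed inner disorder.* Let $p_L$ be the density of $\nu^R_L$ relative to the Gaussian. By Step 1,

$$\mathbb E_{\mathcal O}\,\Gamma_L(s=\eta\text{ on }\Lambda_R)=2^{-R^d}p_L(\mathcal I\circ\eta). \tag{8}$$

In particular $p_L\le2^{R^d}$, so $\nu^R$ has a density. Marginals of log-concave densities are log-concave [16], so $p_L$ converges almost everywhere. Windows not contained in $\Lambda_R$ are handled by using a larger $R$ and integrating out the extra couplings. Thus $\rho_R$ exists. Its local probabilities are bounded martingales in $R$, so they converge. This proves (a).

At $T=0$, the state $\Gamma_L$ in a window carries the same information as the pair $\pm s^*$ in that window. So (b) follows at $T=0$.

For $T>0$ put $m_{L,B}(\mathcal I)=\mathbb E_{\mathcal O}\langle s_B\rangle$. Its derivative in $g_A$ is at most $\beta\sqrt{K^L_A}$ in absolute value. Hence it converges locally uniformly to a Lipschitz function $m_B$. These functions are gauge covariant: $m_B(\mathcal I\circ s)=s_B\,m_B(\mathcal I)$.

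For the EA model take $\ell=L$ in (6). Cutting removes $dN/L$ bonds, and $v-v_L=d/L$. So both $\nu^R_L$ and $\nu^R$ lie within $\beta\sqrt{2d(4R)^d/L}$ of $\bar\nu^R_L$. The function $\phi=m_{L,B}-m_B$ has Lipschitz constant at most $2\beta\sqrt{dR^d}$. Gauge covariance and (8) give $\mathbb E\phi^2=\int\phi\,d(\nu^R_L-\nu^R)$. This is at most the Lipschitz constant times $\mathcal W(\nu_L^R,\nu^R)$, which proves (d).

*Step 6: from the average to the distribution.* Let $T>0$ and $V=\sum_A\Delta_As_A$, with the sum restricted to sets $A\subset\Lambda_R$ having $K_A>0$. Then

$$\log\langle e^{V}\rangle=\int_0^1\sum_A\Delta_A\langle s_A\rangle_t\,dt, \tag{9}$$

where $\langle\cdots\rangle_t$ is computed with $g_A$ shifted by $t\Delta_A/(\beta\sqrt{K^L_A})$. By Step 5, $\mathbb E_{\mathcal O}\log\langle e^V\rangle$ converges.

Suppose $K$ is complete, and let $f$ be an even function of the spins in $\Lambda_R$ with $|f|\le1$. For $|z|<1$, the function $\log(1+zf)$ is a constant plus such a $V$. Therefore $\mathbb E_{\mathcal O}\log(1+z\langle f\rangle)$ converges. Expanding in $z$ shows that all subsequential limit laws of $\langle f\rangle$ have the same moments, so the law of $\langle f\rangle$ converges.

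Odd functions have zero Gibbs average. The Cramér-Wold theorem thus gives convergence of the law of $\Gamma_L$ on $\Lambda_R$. The limit $R\to\infty$ again follows from martingale convergence, and this proves (b). For general $K$ the argument still applies to $f=s_A$ with $K_A>0$, which proves (c). ∎

Strict convexity plays a similar role in the uniqueness theory of gradient interfaces [18]. One consequence of Theorem 1 is that a single number decides whether the EA metastate is dispersed.

**Corollary.** For the Gaussian EA model at $T>0$, let $\delta=C_4(e)-C_\rho(e)$, with $e$ a unit vector. If $\delta>0$, every subsequential metastate is dispersed. If $\delta=0$, then $\Gamma_L\to\rho$ in probability.

*Proof.* By Theorem 1, $\delta=\lim_L\mathbb E(\langle s_0s_e\rangle-\langle s_0s_e\rangle_\rho)^2$. This is the mean variance of a bond correlation in any subsequential metastate. If $\delta=0$, every bond correlation converges in probability. This remains true after shifting finitely many couplings, by absolute continuity. By (9), every $\langle e^V\rangle$ then converges in probability. These exponentials span the even local functions. ∎

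*Results on dispersion and on Read's exponent.* Since $\rho_R$ is a martingale,

$$C_{\rho,R}(x):=\mathbb E\langle s_0s_x\rangle_{\rho_R}^2\ \uparrow\ C_\rho(x)\qquad(R\to\infty). \tag{10}$$

Data at finite $R$ therefore bound $\chi_\rho$ from below, even at $L=\infty$. To conclude that $\zeta<d$, one needs a bound from above.

For replicas $a,b$, and for $B$ a cube or the whole torus, define

$$Q^{x,B}_{ab}=\frac1{|B|}\sum_{i\in B}s^a_is^a_{i+x}s^b_is^b_{i+x}.$$

We omit $B$ when it is the torus. A *vanishing perturbation* is an independent centered Gaussian term added to $H$, with covariance

$$\lambda_L\sum_{x\in\mathbb Z^d}\sum_{p\ge1}2^{-p-|x|}\,(Q^x_{12})^p,\qquad\lambda_L\to\infty,\quad\lambda_L/N\to0 .$$

Such terms are standard [19,20], and $\lambda_L$ may grow arbitrarily slowly. Expanding the powers shows that, up to a constant in $H$, the perturbation increases the $K^L_A$ in a translation-invariant way, by $O(\lambda_L)$ in total. So (2) still holds. By Theorem 1, **the perturbation does not change $C_\rho$ or $\zeta$**.

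**Theorem 2.** Let $T>0$, let $x\neq0$, and let $\mathcal A$ be a sector.

(a) If $K$ is complete, or if a vanishing perturbation is added, then

$$C_\rho(x)\le C_4(x|\mathcal A).$$

(b) With no perturbation, and assuming only $K_{\{0,x\}}>0$,

$$C_\rho(x)\le\tfrac13C_4(x|\mathcal A)+\tfrac23C_4(x).$$

Suppose, in case (a), that $\{|q|\le\epsilon\}$ is a sector for every $\epsilon>0$. Letting $\epsilon\to0$ gives $C_\rho(x)\le C_4(x\,|\,q=0)$. If the right side is $O(|x|^{-(d-\zeta_{q=0})})$ with $\zeta_{q=0}>0$, summation over the window gives

$$\zeta\le\zeta_{q=0}. \tag{11}$$

The proof applies Talagrand's positivity argument (see [19]) to overlaps measured relative to the MAS. The closest earlier result we know is in Ref. [5], where overlaps taking finitely many values are shown to be nonnegative.

*Proof. Step 1: a common component in all replicas.* Fix $R$ with $0,x\in\Lambda_R$. Let $u_i(g)$ be the translate by $i$ of the function $m_{\{0,x\}}$ constructed above, and set

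$$Y(s)=\frac1{|B|}\sum_{i\in B}\big[2u_i(g)s_is_{i+x}-u_i(g)^2\big]=\frac1{|B|}\sum_{i\in B}\big[2u_i(\tilde g)-u_i(\tilde g)^2\big].$$

Its mean tends to $C_{\rho,R}(x)$ as $L\to\infty$. Each $\tilde g_A$ enters at most $R^d$ terms, so (4) gives $\mathrm{Var}\,Y=O(1/|B|)$, uniformly in $L$.

Now use $y^2\ge2u_iy-u_i^2$. Take for $y$ the average of $s_is_{i+x}$, either over $n$ replicas or over the Gibbs state. This gives

$$\frac1{n^2}\sum_{a,b\le n}Q^{x,B}_{ab}\ge\frac1n\sum_{a\le n}Y(s^a),\qquad\langle Q^{x,B}_{12}\rangle\ge\langle Y\rangle. \tag{12}$$

*Step 2: Ghirlanda-Guerra identities* [21]. We derive them as in Ref. [6]. Let $U_{ab}=\sum_Ac_As^a_As^b_A$, and let $F$ be a function of $n$ replicas with $|F|\le1$. Put $X=T\sum_Ac_Ag_As^1_A/\sqrt{K^L_A}$, which is linear in $\tilde g$. Integration by parts gives

$$\mathbb E\langle FX\rangle=\sum_{a\le n}\mathbb E\langle FU_{1a}\rangle-n\,\mathbb E\langle FU_{1,n+1}\rangle .$$

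Subtract $\mathbb E\langle F\rangle$ times the same formula for $F=1$, and bound $\mathrm{Var}\,X$ by (4). The result is

$$\Big|n\,\mathbb E\langle FU_{1,n+1}\rangle-\mathbb E\langle F\rangle\,\mathbb E\langle U_{12}\rangle-\sum_{a=2}^n\mathbb E\langle FU_{1a}\rangle\Big|\le T\Big(\sum_A\frac{c_A^2}{K^L_A}\Big)^{1/2}. \tag{13}$$

A constant term in $U$ cancels on the left side.

*Step 3: proof of (b).* For $U=Q^x$ the error in (13) is $O(N^{-1/2})$. Take $F=1_{\mathcal A_L}(s^1,s^2)$. Use (13) with $n=2$ to evaluate $\mathbb E\langle FU_{13}\rangle$ and $\mathbb E\langle FU_{23}\rangle$. Then use it with $n=3$ and replica 3 in the role of replica 1. We obtain

$$3\,\mathbb E\langle FU_{34}\rangle=\mathbb E\langle FU_{12}\rangle+2\,\mathbb E\langle F\rangle\,\mathbb E\langle U_{12}\rangle+o(1).$$

On the other hand, Step 1 gives

$$\mathbb E\langle FU_{34}\rangle=\mathbb E\big[\langle F\rangle\langle U_{12}\rangle\big]\ge\mathbb E\langle F\rangle\,C_{\rho,R}(x)-o(1).$$

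By translation invariance, $\mathbb E\langle FU_{12}\rangle=\mathbb E\langle F\tau_0\tau_x\rangle$. Divide by $\mathbb E\langle F\rangle$, and let $L\to\infty$ and then $R\to\infty$.

*Step 4: a limiting array for (a).* With a vanishing perturbation, take $U=(Q^x)^p$. Its coefficients are nonnegative and sum to one, and $K^L_A\ge\lambda_L2^{-p-|x|}c_A$. So the error in (13) is $O(\lambda_L^{-1/2})$. Let $(Q_{ab})$ be any subsequential limit in law of $(Q^x_{ab})$.

For complete $K$, take instead $U=|B'|^{-1}\sum_{z\in B'}(Q^{x,B+z})^p$, with cubes $B$ and $B'$. For fixed $B$ only finitely many shapes $A$ occur, so the error is $O(|B'|^{-1/2})$, uniformly in large $L$. Let $L\to\infty$, using Theorem 1(b). The bound (13) passes to the limit for local $F$, and hence holds for all measurable $F$ with $|F|\le1$.

The limiting law of the replicas is translation invariant, so the ergodic theorem defines $Q_{ab}=\lim_BQ^{x,B}_{ab}$. As $B'$ grows, $U$ tends to the conditional expectation of $(Q^{x,B})^p$ given the invariant events. As $B$ grows, this tends to $Q^p$ in $L^1$.

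In both cases $(Q_{ab})$ is an exchangeable array for which the left side of (13) vanishes with $U=Q^p$, for every $p$. It therefore vanishes for every bounded measurable function $U$ of $Q$. Moreover, (10) and (12) give, almost surely,

$$\frac1{n^2}\sum_{a,b\le n}Q_{ab}\ge C_\rho(x)\qquad\text{for every }n. \tag{14}$$

*Step 5: positivity.* Let $c<C_\rho(x)$ and $w=\mathbb P(Q_{12}\le c)$. Let $E_n$ be the event that $Q_{ab}\le c$ for all $a<b\le n$. For each $a\le n$, the identities give

$$\mathbb P(E_n,\ Q_{a,n+1}>c)=\frac{1-w}{n}\,\mathbb P(E_n).$$

A union bound yields $\mathbb P(E_{n+1})\ge w\,\mathbb P(E_n)$, so $\mathbb P(E_n)\ge w^{n-1}$. On $E_n$ the left side of (14) is at most $c+2/n$, so $\mathbb P(E_n)=0$ for large $n$. Hence $w=0$, and $Q_{12}\ge C_\rho(x)$ almost surely.

Finally, translation invariance of the sector gives

$$\frac{\mathbb E\langle\tau_0\tau_x1_{\mathcal A_L}\rangle}{\mathbb E\langle 1_{\mathcal A_L}\rangle}\ge C_\rho(x)-\frac{\mathbb E\big\langle\big(C_\rho(x)-Q^{x,B}_{12}\big)_+\big\rangle}{\mathbb E\langle 1_{\mathcal A_L}\rangle}.$$

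In the perturbed case take $B$ to be the torus and let $L\to\infty$. For complete $K$ let $L\to\infty$ and then let $B$ grow. In either case the last term tends to zero. ∎

Part (b) needs no modification of the Hamiltonian, and it gives dispersion unconditionally in the long-range chain [22].

**Theorem 3.** Let $d=1$, with pair couplings of variance $|x|^{-\alpha}$, where $1<\alpha<2$ and distances are measured on the ring. There are $c,T_1,W_0>0$ such that, for all $0\le T\le T_1$ and $W\ge W_0$,

$$\liminf_L\mathbb E\langle q_W^2\rangle-\chi_\rho(W)/W\ge c .$$

In particular, the ground-state metastate exists and is dispersed.

At $T>0$, a nontrivial overlap distribution is already known to require a dispersed metastate [3]. The new points are the gap that does not close as $T\to0$, and the conclusion for ground states. For $\alpha>3$ the ground-state metastate is trivial [8].

*Proof.* Franz, Parisi and Ricci-Tersenghi prove the following (Ref. [14], Theorem 1 and Sec. 4, item 2). There are $a,C,\epsilon,T_0>0$ such that, for $0<T\le T_0$ and large $L$,

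$$\mathbb P\big(\big||q_{12}|-|q_{34}|\big|>\epsilon\big)\ge\frac{aT}8,\qquad
\mathbb E\langle q^2\rangle\ge1-CT,\qquad
\mathbb E\langle(q_W-q)^2\rangle\le CT\,W^{\alpha/2-1}.$$

By the first bound, $\mathcal A_L=\{|q|\le1-\epsilon\}$ has probability at least $aT/16$, so it is a sector. By the third, the conditional root mean square of $q_W$ on $\mathcal A_L$ is at most

$$1-\epsilon+\big(16C\,W^{\alpha/2-1}/a\big)^{1/2}.$$

This is at most $1-\epsilon/2$ for $W\ge W_0$, with $W_0$ independent of $T$. Average Theorem 2(b) over pairs of sites in the window, and use $C_4\le1$. This gives

$$\chi_\rho(W)/W\le1-\epsilon/6. \tag{15}$$

By the monotonicity in (10), the same bound holds with $\rho_R$ in place of $\rho$. By (7), (8) and the convergence of log-concave densities, $\rho_R$ is continuous at $T=0$ for almost every $\mathcal I$. Letting $T\to0$ and then $R\to\infty$ extends (15) to $T=0$.

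On the other hand, Jensen's inequality over translates of the window gives $\mathbb E\langle q_W^2\rangle\ge\mathbb E\langle q^2\rangle\ge1-CT$. At $T=0$ the left side equals one. We may therefore take $c=\epsilon/12$ and $T_1=\min\{T_0,\epsilon/(12C)\}$. If the metastate were concentrated on one state, that state would be $\rho$, and the two second moments would agree. ∎

*Discussion and conclusions.* For Gaussian couplings, the MAS observables studied in Ref. [11] have limits along the full sequence of sizes, at every temperature and in every dimension. These include $C_\rho$, $\chi_\rho$ and the MAS distribution of the window overlap. Read's exponent is thus a property of the model, independent of any choice of subsequence. At $T=0$, or for complete $K$, the same is true of the entire metastate.

Equation (10) and Theorem 2(a) bracket the MAS correlation between two measurable quantities:

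$$C_{\rho,R}(x)\le C_\rho(x)\le C_4(x\,|\,q=0).$$

Reference [11] estimated the left one and found $d-\zeta=0.7(3)$, little more than two standard errors from zero. The right one, with $\zeta_{q=0}=2.62(2)$, gives

$$d-\zeta\ge0.38(2)\qquad(d=3).$$

This bound has the direction needed to infer dispersion, and its quoted error is fifteen times smaller.

The number is not itself a theorem. It relies on the published estimate of $\zeta_{q=0}$, and on small overlaps keeping positive weight as $L\to\infty$. It also assumes that $\zeta_{q=0}$ is unchanged when $\pm1$ couplings are replaced by Gaussian ones with a weak perturbation. It no longer relies on Read's conjecture.

Three questions remain open. Our proofs use log-concavity, so they do not cover $\pm1$ couplings. For the pure EA model with $T>0$ and $\delta>0$, we obtain convergence of the MAS and of single-bond laws, but not of the whole metastate. The reverse inequality $\zeta\ge\zeta_{q=0}$ is also still conjectural.
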